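\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\1}{\mathbf 1}
\newcommand{\BB}{\mathfrak B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Sres}{\mathcal S_{\mathrm{res}}}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\bS}{\overline S}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title{${\mathcal O}_\infty$ Realized in Quasi--free Representations of the CCR}
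\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary quasi--free state of the canonical commutation relations, we determine the Bogoliubov endomorphisms which are implemented by a Hilbert space of isometries in the associated von Neumann algebra, and we give the Cuntz algebra generators. We then classify all Bogoliubov endomorphisms, implementable or not, up to unitary equivalence in this algebra.
\end{abstract}

\section{Introduction}
In the theory of superselection sectors \cite{DR}, charges are created by isometries $\Psi_\alpha$ in a von Neumann algebra $\MM$ of fields. They obey the relations of a Cuntz algebra \cite{C},
\begin{equation}\label{cuntz}
\Psi_\alpha^*\Psi_\beta=\delta_{\alpha\beta}\1,\qquad \sum_\alpha\Psi_\alpha\Psi_\alpha^*=\1,
\end{equation}
and induce an endomorphism through
\begin{equation}\label{imp}
\varrho(A)=\sum_\alpha\Psi_\alpha A\Psi_\alpha^*.
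\end{equation}
We then call $\varrho$ \emph{implementable in} $\MM$. For the canonical commutation relations (CCR), with $\MM$ the algebra of all bounded operators on Fock space, Binnenhei \cite{B} proved that the endomorphism $\varrho_V$ given by a Bogoliubov operator $V$ is implementable if and only if the off--diagonal part of $V$ is Hilbert--Schmidt. This extends Shale's theorem on automorphisms \cite{S}. Local algebras and thermal algebras, however, come from mixed quasi--free states and are typically of type III. Here Longo \cite{L} has obtained a criterion for automorphisms, assuming that the state is faithful and that $\MM$ is a factor. The criteria in \cite{AY,CM} concern the weaker property that $\varrho_V$ extends normally to $\MM$.

We remove these restrictions. Let $\MM$ be the von Neumann algebra of a quasi--free state with covariance operator $S$, $0\le S\le\1$. In Sect.~\ref{sec:imp} we show that $\varrho_V$ is implementable in $\MM$ if and only if
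\begin{equation}\label{crit}
S^{1/2}(V-\1)(\1-S)^{1/2}=B\,(2S-\1)\quad\text{for some Hilbert--Schmidt operator }B.
\end{equation}
If \eqref{crit} fails, then $\MM$ contains no nonzero intertwiner from the identity to $\varrho_V$. The state need not be pure, faithful or factorial, and $V$ need not be invertible. When $S$ is a projection, \eqref{crit} is the condition of \cite{B}. We also determine which quasi--free completely positive maps have Kraus operators in $\MM$.

The semigroup $\Sg_S$ defined by \eqref{crit} is described in Sect.~\ref{sec:sg}. It has non--invertible elements, which yield copies of ${\mathcal O}_\infty$ in $\MM$, precisely when $0$ lies in the essential spectrum of $S$. Implementability compares $\varrho_V$ with the identity, and in Sect.~\ref{sec:eq} we compare two arbitrary endomorphisms. We prove that $\varrho_V$ and $\varrho_W$ have a nonzero intertwiner in $\MM$ if and only if $U_1V=U_2W$ for some $U_1,U_2\in\Sg_S$. This leads to a description of all intertwiners and to the classification up to unitary equivalence. Formulas for the isometries $\Psi_\alpha$ follow in Sect.~\ref{sec:nf}.

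We use the doubling construction of Araki and Shiraishi \cite{AS}, the Fock space results of \cite{B}, and the dichotomy for quasi--free states of Matsui and Yamagami \cite{MY}. The idea of extending $V$ by the identity on the commutant is taken from \cite{L}. In addition we need an explicit extension across the centre of $\MM$, and two infinite--dimensional versions of Witt's extension theorem, which are proved in Sect.~\ref{sec:ext}.

\section{Basic Notions}\label{sec:bas}
Let $\KK$ be a separable, infinite--dimensional complex Hilbert space with a conjugation $f\mapsto f^*$, and let $\RE\KK$ be the set of its fixed vectors. For a linear map $A$ put $\overline Af=(Af^*)^*$, and call $A$ \emph{real} if $\overline A=A$. We write HS for Hilbert--Schmidt. We fix an operator $S$ with $0\le S\le\1$ and $\bS=\1-S$, and set
$$\Gamma=S-\bS,\qquad\gamma(f,g)=\langle f,\Gamma g\rangle .$$
These data describe a general centred quasi--free state $\omega$ of a selfdual CCR algebra \cite{AS}, with separable test function space. Namely, $\KK$ is the separated completion of that space for $\langle f,g\rangle=\omega(f^*g+gf^*)$, and
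$$\omega(f^*g)=\langle f,Sg\rangle,\qquad f^*g-gf^*=\gamma(f,g)\1 .$$
Both $S$ and $\Gamma$ may have a kernel.

Let $X$ be a complex vector space with an antilinear involution and a hermitian form. A \emph{Bogoliubov map} $X\to\KK$ is a real linear map, in the above sense, which carries the form of $X$ into $\gamma$. The bounded Bogoliubov maps of $\KK$ into itself are the \emph{Bogoliubov operators}:
$$\Sg(\KK,\gamma)=\{V\in\BB(\KK)\mid\overline V=V,\ V^*\Gamma V=\Gamma\}.$$

A \emph{Fock phase space} $\EE$ is a separable space of the above kind whose covariance operator is a projection $P_1$. In this case we write $P_2=\1-P_1$, $C=P_1-P_2$ and $A_{mn}=P_mAP_n$. The fields $\pi(\xi)=a^*(P_1\xi)+a(P_1\xi^*)$ and the Weyl operators $w(\xi)=e^{i\pi(\xi)}$, $\xi\in\RE\EE$, act on the symmetric Fock space over $P_1\EE$, and
$$w(\xi)w(\eta)=e^{-\frac12\gamma(\xi,\eta)}w(\xi+\eta).$$
By Araki's duality theorem \cite{A63}, the commutant of the Weyl operators of a *--invariant subspace is generated by the Weyl operators of its $\gamma$--orthogonal complement.

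Let $\Sres(\EE)$ be the semigroup of Bogoliubov operators $R$ on $\EE$ such that $R_{12}$ is HS. Each $R$ has the left inverse $R^\dagger=CR^*C$, and its range has codimension $2n(R)$ with $n(R)\in\{0,1,\dots,\infty\}$. We use the following results from \cite[Thm.~3.2, Prop.~4.4, Cor.~4.5]{B}, where $\EE$ is infinite--dimensional.
\begin{itemize}
\item[(F1)] For $R\in\Sres(\EE)$ there are isometries on Fock space which satisfy \eqref{cuntz} and $w(R\xi)=\sum\Psi_\alpha w(\xi)\Psi_\alpha^*$. Their number is $1$ if $n(R)=0$, and infinite otherwise.
\item[(F2)] Each $R\in\Sres(\EE)$ is a product $UD$, where $U\in\Sres(\EE)$ is invertible and $D$ is an isometric Bogoliubov operator commuting with $P_1$. If $n(R)=n(R')$, then $R'=UR$ for some invertible $U\in\Sres(\EE)$.
\end{itemize}

The \emph{double} of $\KK$ is the Fock phase space $\hK=\KK\oplus\KK$, with $(f,g)^*=(g^*,f^*)$ and with $P_1$ the projection onto the first summand. The real isometries $j,j'\colon\KK\to\hK$,
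$$jf=(S^{1/2}f,\bS^{1/2}f),\qquad j'f=(\bS^{1/2}f,S^{1/2}f),$$
satisfy
\begin{equation}\label{jj}
j^*P_1j=S,\quad j^*Cj=\Gamma=-j'^*Cj',\quad j^*Cj'=0,\quad jj^*+Cj'j'^*C=\1 .
\end{equation}
In particular $j\KK$ and $j'\KK$ are each other's $\gamma$--complements. On the Fock space $\FF$ of $\hK$ put $w_S(f)=w(jf)$. Let $\WW$ be the linear span of these operators and $\MM=\WW''$. Duality gives
\begin{equation}\label{dual}
\MM=\{w(j'g)\mid g\in\RE\KK\}' .
\end{equation}
The operators $w_S(f)$ form a multiple of the GNS representation of $\omega$, so $\MM$ is the von Neumann algebra of $\omega$. If $S$ is a projection, $\MM$ is isomorphic to the algebra of all bounded operators on the Fock space over $S\KK$.

A Bogoliubov operator $V$ defines the endomorphism $\varrho_V(w_S(f))=w_S(Vf)$ of $\WW$. For two Bogoliubov maps $V,W\colon X\to\KK$ we denote the space of intertwiners by
$$(W,V)=\{T\in\MM\mid T\,w_S(Wx)=w_S(Vx)\,T\ \text{ for all }x\in\RE X\}.$$

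\section{Extension of Bogoliubov Maps}\label{sec:ext}
Let $A\colon X\to\EE$ be a Bogoliubov map into a Fock phase space, and let $L_A$ be the closure of its range. The compression $S_A$ of $P_1$ to $L_A$ is a covariance operator. Put
$$G_A=S_A^{1/2}+\bS_A^{1/2},\qquad q_A(x,y)=\langle G_AAx,G_AAy\rangle .$$
The operator $G_A$ is real and $\1\le G_A\le\sqrt2$. Two positive forms are \emph{HS--equivalent} if each is bounded by a multiple of the other and their difference is given by an HS operator on their common separated completion.

The representation $x\mapsto w(Ax)$ is a multiple of the GNS representation of the quasi--free state with two--point function $\langle Ax,P_1Ay\rangle$. The dichotomy theorem of \cite{MY}, which builds on \cite{AY,Y}, therefore reads as follows (see also \cite{CCS}).
\begin{itemize}
\item[(D)] The representations given by two Bogoliubov maps $A_1,A_2\colon X\to\EE$ are quasi--equivalent if $q_{A_1}$ and $q_{A_2}$ are HS--equivalent. Otherwise they are disjoint.
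\end{itemize}
We show that quasi--equivalence is induced by a Bogoliubov operator once infinitely many modes are added. The argument is close to the purification method of \cite{A71,vD}. Let $\EE_\infty$ be an infinite--dimensional Fock phase space.

\begin{Lem}\label{lem:stab}
If $q_{A_1}$ and $q_{A_2}$ are HS--equivalent, there is an invertible $U\in\Sres(\EE\oplus\EE_\infty)$ with $UA_1=A_2$.
\end{Lem}
\begin{proof}
Write $L_i,S_i,G_i$ for the objects belonging to $A_i$. Let $\Gamma_i=S_i-\bS_i$, and let $j_i\colon L_i\to\widehat L_i$ be the embedding into the double. By assumption, $QG_1A_1=G_2A_2$ defines a bounded invertible real operator $Q\colon L_1\to L_2$ such that $Q^*Q-\1$ is HS. Put $Q'=(Q^*)^{-1}$ and define $U_0\colon\widehat L_1\to\widehat L_2$ by
$$U_0(g,g)=(Qg,Qg),\qquad U_0(g,-g)=(Q'g,-Q'g).$$
This is an invertible Bogoliubov map. Its off--diagonal entries $\frac12(Q-Q')=\frac12Q'(Q^*Q-\1)$ are HS. Now
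$$2j_if=(G_if,G_if)+(G_i^{-1}\Gamma_if,-G_i^{-1}\Gamma_if).$$
The number $\langle G_iA_ix,G_i^{-1}\Gamma_iA_iy\rangle=\gamma(A_ix,A_iy)$ does not depend on $i$. Hence $Q'G_1^{-1}\Gamma_1A_1=G_2^{-1}\Gamma_2A_2$, and so $U_0j_1A_1=j_2A_2$.

The map $P_1\xi\mapsto S_i^{1/2}\xi$, $\xi\in L_i$, is isometric. It extends to a unitary from $P_1(\EE\oplus\EE_\infty)$ onto $P_1(\widehat L_i\oplus\EE_\infty)$, because both orthogonal complements are separable and infinite--dimensional. Adding the conjugate unitary, we get a unitary Bogoliubov map $D_i$ which intertwines the projections $P_1$ and satisfies $D_iA_i=j_iA_i$. Take $U=D_2^{-1}(U_0\oplus\1)D_1$.
\end{proof}

For maps close to the identity no extra modes are needed. The next proof combines a Cayley transform with the classical proof of Witt's theorem by transvections.

\begin{Lem}\label{lem:witt}
Let $L\subset\EE$ be a closed *--invariant subspace, and let $\varphi\colon L\to\EE$ be an injective Bogoliubov map such that $\varphi-\1$ is HS. Then there are invertible Bogoliubov operators $U_t$, $0\le t\le1$, with $U_0=\1$ and $U_1|_L=\varphi$, such that $t\mapsto U_t-\1$ is continuous in the HS norm and each $U_t$ fixes every vector fixed by $\varphi$.
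\end{Lem}
\begin{proof}
We work in the real Hilbert spaces $\RE L\subset\RE\EE$ with the symplectic form $\sigma=i\gamma=\langle\,\cdot\,,I\,\cdot\,\rangle$, where $I=iC$. Let $D=\varphi-\1$, and let $L_0\subset\RE L$ be the spectral subspace of $|D|$ for $[0,\frac1{10}]$. It has finite codimension and contains $\ker D$. On the closed subspace $(2+D)L_0$ define
$$A(\xi+\varphi\xi)=\varphi\xi-\xi,\qquad\xi\in L_0 .$$
Then $A$ is HS and $\|A\|\le\frac1{19}$. Since $\varphi$ preserves $\sigma$,
$$\sigma(\xi+\varphi\xi,\varphi\eta-\eta)=\sigma(\xi,\varphi\eta)+\sigma(\eta,\varphi\xi),$$
which is symmetric in $\xi,\eta$. Thus, if $p$ projects onto $(2+D)L_0$ and $Z=IAp$, then $pZ$ is symmetric. It follows that $\tilde Z=Z+Z^*(\1-p)$ is symmetric. The HS operator $\tilde A=I^{-1}\tilde Z$ extends $A$ and has norm less than $1$, so
$$C_t=(\1+t\tilde A)(\1-t\tilde A)^{-1}$$
is an HS--continuous path of symplectic operators. They fix $\ker D$, and $C_1=\varphi$ on $L_0$. Replacing $\varphi$ by $C_1^{-1}\varphi$, we may assume that $\varphi$ fixes $L_0$.

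Let $a\in\RE L\setminus L_0$ and $b=\varphi a$. Then $b\notin L_0$ by injectivity, and $b-a$ lies in the symplectic complement $L_0'$. Since $L_0''=L_0$, neither $\sigma(a,\cdot)$ nor $\sigma(b,\cdot)$ vanishes on $L_0'$. So there is $c\in a+L_0'$ with $\sigma(a,c)\ne0$ and $\sigma(b,c)\ne0$. Consider the transvections
$$\xi\mapsto\xi+\lambda\,\sigma(z,\xi)z,\qquad z\in L_0',\ \lambda\in\mathbb R .$$
They fix $L_0$ and are joined to $\1$ by varying $\lambda$. One with $z=c-a$ takes $a$ to $c$, and one with $z=b-c$ takes $c$ to $b$. Composing $\varphi$ with the inverse of their product, we obtain a map which fixes $L_0+\mathbb Ra$. Finitely many such steps complete the proof.
\end{proof}

\section{Implementability in Quasi--free Representations}\label{sec:imp}
We first describe the Bogoliubov operators on $\hK$ which act trivially on the commutant of $\MM$. For $N\in\BB(\KK)$ put $\widehat N=jNj^*C$. By \eqref{jj},
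\begin{equation}\label{hat}
(\1+\widehat N)j'=j',\qquad(\1+\widehat N)j=j(\1+N\Gamma),\qquad\widehat N_{12}=-S^{1/2}N\bS^{1/2}.
\end{equation}
Define
\begin{align*}
\hS&=\{R\in\Sres(\hK)\mid Rj'=j'\},\\
\NN&=\{N\in\BB(\KK)\mid\overline N=-N,\ \ N+N^*+N^*\Gamma N=0,\ \ S^{1/2}N\bS^{1/2}\text{ is HS}\}.
\end{align*}

\begin{Lem}\label{lem:N}
If $R\in\BB(\hK)$ satisfies $Rj'=j'$ and $j'^*CR=j'^*C$, then $R=\1+\widehat N$ for a unique $N\in\BB(\KK)$. The map $N\mapsto\1+\widehat N$ is a bijection from $\NN$ onto $\hS$. For $N\in\NN$, the range of $\1+N\Gamma$ is closed and has codimension $2n(\1+\widehat N)$.
\end{Lem}
\begin{proof}
The last identity in \eqref{jj} gives $R-\1=jj^*(R-\1)Cjj^*C$, so $N=j^*(R-\1)Cj$. Every $R\in\hS$ satisfies the hypothesis, because $\gamma(j'g,R\xi)=\gamma(Rj'g,R\xi)=\gamma(j'g,\xi)$. Further, $\widehat N$ is real if and only if $\overline N=-N$, and
$$R^*CR-C=Cj(N+N^*+N^*\Gamma N)j^*C .$$
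Together with \eqref{hat}, this proves the second statement. Finally, $\1+N^*\Gamma$ is a left inverse of $\1+N\Gamma$. The kernel of $R^\dagger=\1+jN^*j^*C$ lies in $j\KK$ and hence equals $j\ker(\1+N^*\Gamma)$. This proves the last statement.
\end{proof}

By \eqref{hat}, $Rj=jV$ defines a homomorphism $R\mapsto V=\1+N\Gamma$ from $\hS$ into $\Sg(\KK,\gamma)$. We denote its image by $\Sg_S$. To identify it we have to cope with two difficulties: $\Gamma^{-1}$ may be unbounded, and $j\KK+j'\KK$ is not dense if $\ker\Gamma\ne0$.

\begin{Lem}\label{lem:lift}
A Bogoliubov operator $V$ belongs to $\Sg_S$ if and only if $S^{1/2}(V-\1)\bS^{1/2}=B\Gamma$ for some HS operator $B$.
\end{Lem}
\begin{proof}
If $V=\1+N\Gamma$ with $N\in\NN$, take $B=S^{1/2}N\bS^{1/2}$.

Conversely, let $B$ be given, and let $E_0$ be the projection onto $\ker\Gamma$. Since $S=\bS=\frac12$ on $\ker\Gamma$, we have $S^{1/2}(V-\1)E_0=0$. Conjugation gives $\bS^{1/2}(V-\1)E_0=0$, so $(V-\1)E_0=0$. Hence $N_0\Gamma=V-\1$ defines an operator $N_0$ on $\ran\Gamma$, with $\overline{N_0}=-N_0$.

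We claim that $N_0$ is bounded. For $y=\Gamma g$ put $f=\bS^{1/2}g$ and $z=(V-\1)f=N_0\bS^{1/2}y$. Then $S^{1/2}z=By$ and $\Gamma f=\bS^{1/2}y$. The identity $\gamma(f+z,f+z)=\gamma(f,f)$ becomes
$$\|\bS^{1/2}z-y\|^2=\|y\|^2+\|By\|^2 .$$
As $\|z\|^2=\|By\|^2+\|\bS^{1/2}z\|^2$, the operator $N_0\bS^{1/2}$ is bounded on $\ran\Gamma$. By conjugation so is $N_0S^{1/2}$, and therefore so is $N_0=N_0S+N_0\bS$. Extend $N_0$ by continuity, and by zero on $\ker\Gamma$. Then $S^{1/2}N_0\bS^{1/2}=B(\1-E_0)$ is HS, and
$$0=V^*\Gamma V-\Gamma=\Gamma(N_0+N_0^*+N_0^*\Gamma N_0)\Gamma .$$
It follows that $N_1=(\1-E_0)N_0$ lies in $\NN$.

It remains to treat $L=E_0N_0$. The operator $L\bS^{1/2}=\sqrt2\,E_0B(\1-E_0)$ is HS. By conjugation so is $LS^{1/2}$, and hence $L$ is HS. Put
$$N_2=L-L^*-\tfrac12L\Gamma L^* .$$
This is HS, and $\overline{N_2}=-N_2$. From $\Gamma L=0$ we get $N_2\Gamma=L\Gamma$ and $N_2^*\Gamma N_2=L\Gamma L^*=-N_2-N_2^*$. So $N_2\in\NN$, and
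$$V=\1+N_1\Gamma+L\Gamma=(\1+N_1\Gamma)(\1+N_2\Gamma)\in\Sg_S .\qedhere$$
\end{proof}

For a Bogoliubov map $V\colon X\to\KK$ define a Bogoliubov map on $X\oplus\KK$, where the second summand carries the form $-\gamma$, by
$$A_V\colon X\oplus\KK\to\hK,\qquad A_V(x,g)=jVx+j'g .$$
We abbreviate $q_V=q_{A_V}$.

\begin{Lem}\label{lem:nec}
Let $V,W\colon X\to\KK$ be Bogoliubov maps. Then $(W,V)\ne0$ if and only if $q_V$ and $q_W$ are HS--equivalent. In this case there is an invertible $U\in\Sres(\hK\oplus\EE_\infty)$ with $Uj'=j'$ and $UjW=jV$, and
\begin{equation}\label{nec}
V-W=N\Gamma W\quad\text{for some }N\in\BB(\KK)\text{ such that }S^{1/2}N\bS^{1/2}\text{ is HS}.
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{dual}, $(W,V)$ is the space of all bounded operators on $\FF$ which intertwine the representations $w(A_W\,\cdot\,)$ and $w(A_V\,\cdot\,)$. So (D) gives the first assertion, and Lemma~\ref{lem:stab} gives $U$.

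Let $R$ be the compression of $U$ to $\hK$. Then $Rj'=j'$, $RjW=jV$, and $R_{12}$ is HS. Moreover $\gamma(j'g,R\xi)=\gamma(Uj'g,U\xi)=\gamma(j'g,\xi)$ for $\xi\in\hK$. By Lemma~\ref{lem:N}, $R=\1+\widehat N$, and \eqref{nec} follows from \eqref{hat}.
\end{proof}

\begin{Th}\label{th:imp}
Let $S$ be any covariance operator. For $V\in\Sg(\KK,\gamma)$ the following are equivalent.\footnote{Nothing is lost by assuming $V$ bounded. If a Bogoliubov map $V$ is defined only on a dense *--invariant subspace and has a nonzero intertwiner with the inclusion map, then \eqref{nec} shows that $V$ is bounded.}
\begin{itemize}
\item[(a)] $\varrho_V$ is implementable in $\MM$.
\item[(b)] There is a nonzero $T\in\MM$ with $Tw=\varrho_V(w)T$ for all $w\in\WW$.
\item[(c)] $S^{1/2}(V-\1)\bS^{1/2}=B\Gamma$ for some HS operator $B$.
\end{itemize}
In this case $V$ is left invertible, and its range has codimension $2n(V)$ with $n(V)\in\{0,1,\dots,\infty\}$. Every implementing family consists of one unitary if $n(V)=0$, and of infinitely many isometries otherwise.
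\end{Th}
\begin{proof}
Each implementing isometry is an intertwiner, so (a) implies (b). If (b) holds, then \eqref{nec} with $W=\1$ gives (c), with $B=S^{1/2}N\bS^{1/2}$.

Assume (c). By Lemma~\ref{lem:lift} there is $R\in\hS$ with $Rj=jV$. Let $\Psi_\alpha$ implement $R$ as in (F1). Since $Rj'=j'$, these isometries commute with every $w(j'g)$. They belong to $\MM$ by \eqref{dual}, and they implement $\varrho_V$.

The statement on the range is part of Lemma~\ref{lem:N}, and (F1) gives the size of this particular family. For any implementing family of size $d$, the map $T\mapsto(\Psi_\alpha^*T\Psi_\beta)$ identifies $\varrho_V(\WW)'\cap\MM$ with $(\MM\cap\MM')\,\overline\otimes\,\BB(\ell^2_d)$. This algebra is homogeneous of type I$_d$, so $d$ depends only on $V$.
\end{proof}

\begin{Rem}
If $S=P_1$, then $\Gamma$ is unitary and (c) says that $V_{12}$ is HS, as in \cite{B}. If $\ker\Gamma=0$, then (c) says that $S^{1/2}(V-\1)\bS^{1/2}\Gamma^{-1}$ extends to an HS operator. If moreover $\ker S=0$ and $V$ is invertible, this is equivalent to the criterion of \cite{L}, since both characterize inner automorphisms.

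As an example, take a gauge invariant state with bounded one--particle density $\nu\ge0$ on a Hilbert space $\mathfrak h$. Then $\KK=\mathfrak h\oplus\overline{\mathfrak h}$ and $S=(\1+\nu)(\1+2\nu)^{-1}$ on $\mathfrak h$. The endomorphism induced by an isometry $v$ of $\mathfrak h$ has $V=(\1+2\nu)^{1/2}v(\1+2\nu)^{-1/2}$ on $\mathfrak h$. It is implementable if and only if $(v-\1)\nu^{1/2}$ and $\nu^{1/2}(v-\1)$ are HS.
\end{Rem}

Theorem~\ref{th:imp} extends to the quasi--free completely positive maps of \cite{DVV}. Let $F,Y\in\BB(\KK)$ satisfy $\overline F=F$, $Y\ge0$ and $Y-\overline Y=\Gamma-F^*\Gamma F$. Define $\Phi\colon\WW\to\WW$ by
$$\Phi(w_S(f))=e^{-\frac12\langle f,Yf\rangle}\,w_S(Ff).$$
Endomorphisms correspond to $Y=0$.

\begin{Cor}\label{cor:cp}
The following are equivalent.
\begin{itemize}
\item[(a)] There are $a_k\in\MM$ with $\Phi(w)=\sum_ka_kwa_k^*$ for all $w\in\WW$.
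\item[(b)] There is a nonzero $a\in\MM$ such that $w\mapsto\Phi(w)-awa^*$ is completely positive.
\item[(c)] $S^{1/2}(F-\1)\bS^{1/2}=B\Gamma$ and $Y^{1/2}\bS^{1/2}=B'\Gamma$ for some HS operators $B,B'$.
\end{itemize}
\end{Cor}
\begin{proof}
Take $\EE_\infty=\hK\oplus\hK\oplus\cdots$, with Fock space $\FF_\infty$ and vacuum $\Omega$. Give $\KK\oplus\EE_\infty$ the covariance operator $S_1=S\oplus P_1$. Its von Neumann algebra is $\MM\,\overline\otimes\,\BB(\FF_\infty)$. The formula
$$V(f,\xi_1,\xi_2,\dots)=\bigl(Ff,(Y^{1/2}f,\overline Y^{1/2}f),\xi_1,\xi_2,\dots\bigr)$$
defines a Bogoliubov operator, and $\Phi(w)=\iota^*\varrho_V(w\otimes\1)\iota$, where $\iota\phi=\phi\otimes\Omega$. The operator $S_1^{1/2}(V-\1)\bS_1^{1/2}$ vanishes on $\EE_\infty$. On $\KK$ its nonzero components are the two left hand sides in (c).

So (c) implies that $\varrho_V$ has implementers $\Psi_\alpha\in\MM\,\overline\otimes\,\BB(\FF_\infty)$. Let $\iota_k\phi=\phi\otimes e_k$ for an orthonormal basis $(e_k)$ of $\FF_\infty$. Then the operators $\iota^*\Psi_\alpha\iota_k\in\MM$ give (a). Clearly (a) implies (b).

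Assume (b). Complete positivity shows that
$$T\varrho_V(w\otimes\1)\iota\phi=wa^*\phi\qquad(w\in\WW,\ \phi\in\FF)$$
defines a contraction on the closed span of the vectors $\varrho_V(w\otimes\1)\iota\phi$. This span reduces $\varrho_V(\WW\otimes\1)$ and $\MM'\otimes\1$. Extend $T$ by zero on its complement. Then $T^*\iota^*$ commutes with $\MM'\otimes\1$, and it is a nonzero element of $(W,V|_\KK)$, where $W$ is the inclusion of $\KK$ into $\KK\oplus\EE_\infty$. Now \eqref{nec} gives (c).
\end{proof}

\section{The Semigroup of Implementable Endomorphisms}\label{sec:sg}
By Lemma~\ref{lem:lift} and Theorem~\ref{th:imp}, $\Sg_S$ is the semigroup of all implementable Bogoliubov operators. For $V\in\Sg_S$ let $N_V$ be the operator which vanishes on $\ker\Gamma$ and satisfies $V=\1+N_V\Gamma$. We use the metric
$$\|N_V-N_{V'}\|+\|S^{1/2}(N_V-N_{V'})\bS^{1/2}\|_{\mathrm{HS}},$$
which in the Fock case is that of \cite{B}. The metric $\|R-R'\|+\|R_{12}-R'_{12}\|_{\mathrm{HS}}$ makes $\hS$ a topological semigroup, and the homomorphism $\hS\to\Sg_S$ is continuous.

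Let $\Sg_{\mathrm{HS}}$ be the set of Bogoliubov operators $\1+N\Gamma$ with $N$ HS. Its elements belong to $\Sg_S$ and are left invertible of index zero, so they form a group.

We need a substitute for the diagonal operators of the Fock case. Let $p_+$ be the spectral projection of $S$ for $(\frac34,1]$. Put $p_-=\overline{p_+}$, $p_0=\1-p_+-p_-$ and $\KK_+=p_+\KK$. On $\KK_+$ we have $\Gamma\ge\frac12$. Call an isometry $u$ of $\KK_+$ \emph{admissible} if $(u-\1)\bS^{1/2}$ and $\bS^{1/2}(u-\1)$ are HS on $\KK_+$. For such $u$ set
$$N_+=\Gamma^{-1/2}(u-\1)\Gamma^{-1/2}p_+,\qquad N_u=N_+-\overline{N_+}.$$
Then $N_++N_+^*+N_+^*\Gamma N_+=\Gamma^{-1/2}(u^*u-\1)\Gamma^{-1/2}p_+=0$, and it follows that $N_u\in\NN$. Let $R_u\in\hS$ and $V_u\in\Sg_S$ be the corresponding operators. The operator $V_u$ acts as $\Gamma^{-1/2}u\Gamma^{1/2}$ on $\KK_+$, as its conjugate on $p_-\KK$, and as the identity on $p_0\KK$. In particular $n(V_u)=\dim\ker u^*$.

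\begin{Prop}\label{prop:dec}
Each $R\in\hS$ is a product $UR_u$, where $u$ is admissible, $U-\1$ is HS, and $U$ is joined to $\1$ by a path of invertible elements of $\hS$. In particular, each $V\in\Sg_S$ is the product of an element of $\Sg_{\mathrm{HS}}$ and some $V_u$.
\end{Prop}
\begin{proof}
Let $R=\1+\widehat N$ and $V=\1+N\Gamma$. Both $S^{1/2}N\bS^{1/2}$ and $\bS^{1/2}NS^{1/2}$ are HS. Since $S\ge\frac14$ on the range of $p_++p_0$, and $\bS\ge\frac14$ on that of $p_-+p_0$, the operator
$$N-p_+Np_+-p_-Np_-$$
is HS. On $\KK_+$ define $v=\1+\Gamma^{1/2}p_+Np_+\Gamma^{1/2}$. Then $(v-\1)\bS^{1/2}$ and $\bS^{1/2}(v-\1)$ are HS, and so is
$$v^*v-\1=-\Gamma^{1/2}p_+N^*(\1-p_+)\Gamma Np_+\Gamma^{1/2}.$$
Thus $v$ is semi--Fredholm with finite--dimensional kernel. Up to a compact operator, $V$ is the direct sum of $\Gamma^{-1/2}v\Gamma^{1/2}$, its conjugate, and an identity. Hence $2\ind v=\ind V\le0$. The partial isometry in the polar decomposition of $v$ therefore extends to an isometry $u$, and $u-v$ is HS. So $u$ is admissible and $N-N_u$ is HS.

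The map $\varphi=RR_u^\dagger$ on $\ran R_u$ is an injective Bogoliubov map which fixes $j'\KK$. The operator $\varphi-\1=(R-R_u)R_u^\dagger$ is HS there. Lemma~\ref{lem:witt} provides $U$ and the path.
\end{proof}

\begin{Th}\label{th:sg}
If $0\notin\sess(S)$, then $\Sg_S=\Sg_{\mathrm{HS}}$, and all implementable Bogoliubov endomorphisms are automorphisms. If $0\in\sess(S)$, then $n(V)$ takes every value in $\{0,1,\dots,\infty\}$. In both cases the nonempty level sets of $n$ are the connected components of $\Sg_S$, and they are the orbits of its group of invertible elements under left multiplication.
\end{Th}
\begin{proof}
If $0\notin\sess(S)$, then $S^{1/2}$ and $\bS^{1/2}$ are invertible modulo finite rank operators, so every $N\in\NN$ is HS. If $0\in\sess(S)=\sess(\bS)$, there is an orthonormal sequence $e_k\in\KK_+$ with $\|\bS^{1/2}e_k\|\le2^{-k}$. Every isometry of its closed span, extended by the identity, is admissible. So all values of $n$ occur.

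Let $R,R'\in\hS$ with $n(R)=n(R')$. By (F2), $R'=UR$ with an invertible $U\in\Sres(\hK)$. Then $Uj'=URj'=j'$, so $U$ and $U^{-1}$ lie in $\hS$. This proves the statement on orbits.

The index is locally constant. It therefore remains to join each invertible $R\in\hS$ to $\1$. By Proposition~\ref{prop:dec} we may assume $R=R_u$ with $u$ unitary. Define $u^t$ by the principal branch of the logarithm. For $|\theta|\le\pi$ we have $|e^{it\theta}-e^{is\theta}|\le\frac\pi2|t-s|\,|e^{i\theta}-1|$. Hence $u^t-u^s$ is the product of $u-\1$ and a function of $u$ with norm at most $\frac\pi2|t-s|$. So $u^t$ is admissible, and $t\mapsto R_{u^t}$ is continuous.
\end{proof}

\begin{Rem}
For the equilibrium state of a free Bose gas with one--particle Hamiltonian $\varepsilon>0$ at inverse temperature $\beta$, one has $\bS=(\1+e^{\beta\varepsilon})^{-1}$ on the one--particle space. Thus Bogoliubov endomorphisms realize ${\mathcal O}_\infty$ in $\MM$ if and only if $\varepsilon$ is unbounded. They do so for the gas in the continuum, but not for the gas on a lattice.
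\end{Rem}

\section{Equivalence of Endomorphisms}\label{sec:eq}
We now drop the assumption of implementability. For a Bogoliubov map $V\colon X\to\KK$ let
$$\KK_V=\{f\in\KK\mid\gamma(f,Vx)=0\text{ for all }x\in X\}.$$
The $\gamma$--complement of $\ran A_V$ is $j\KK_V$. Hence, by duality,
\begin{equation}\label{rel}
(V,V)=\{w_S(f)\mid f\in\RE\KK_V\}''.
\end{equation}

\begin{Th}\label{th:eq}
Let $S$ be any covariance operator, and let $V,W\colon X\to\KK$ be Bogoliubov maps, for instance two elements of $\Sg(\KK,\gamma)$. The following are equivalent.
\begin{itemize}
\item[(a)] $(W,V)\ne0$.
\item[(b)] The forms $q_V$ and $q_W$ are HS--equivalent.
\item[(c)] $U_1V=U_2W$ for some $U_1,U_2\in\Sg_S$.
\end{itemize}
If $0\notin\sess(S)$, one can take $U_1=\1$, and these conditions are also equivalent to
\begin{itemize}
\item[(d)] $V-W=B\Gamma W=B'\Gamma V$ for some HS operators $B,B'$.
\end{itemize}
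For every $S$, the space $(W,V)$ contains a unitary if and only if {\rm(a)--(c)} hold and $\gamma$ vanishes identically on both or on neither of $\KK_V$ and $\KK_W$.
\end{Th}
\begin{proof}
The equivalence of (a) and (b) is in Lemma~\ref{lem:nec}. Assume (c), and let $\Psi_\alpha(U_1)$ and $\Psi_\beta(U_2)$ be implementers in $\MM$. Then
\begin{equation}\label{T}
T_{\alpha\beta}=\Psi_\alpha(U_1)^*\Psi_\beta(U_2)\in(W,V),\qquad\sum_\beta T_{\alpha\beta}T_{\alpha\beta}^*=\1 ,
\end{equation}
so (a) holds.

Assume (a) and $0\notin\sess(S)$. Then the operator $N$ in \eqref{nec} is HS. The same holds with $V$ and $W$ exchanged, since $(V,W)=(W,V)^*$. This gives (d). In turn, (d) and \eqref{hat} yield
$$(\1+\widehat B)A_W=A_V,\qquad(\1-\widehat{B'})A_V=A_W .$$
So the restriction of $\1+\widehat B$ to the closure of $\ran A_W$ is an injective Bogoliubov map which differs from $\1$ by an HS operator. By Lemma~\ref{lem:witt} it extends to some $R\in\Sres(\hK)$. Then $Rj'=j'$ and $RjW=jV$, which is (c) with $U_1=\1$.

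Assume (a) and $0\in\sess(S)$. Let $U\in\Sres(\hK\oplus\EE_\infty)$ be as in Lemma~\ref{lem:nec}. By Theorem~\ref{th:sg} there is $R_1\in\hS$ with $n(R_1)=\infty$. Write $R_1=U'D$ as in (F2). The isometry $D_{11}$ has infinite--dimensional cokernel. So $D$ extends to a unitary Bogoliubov map $\tilde D\colon\hK\oplus\EE_\infty\to\hK$ which intertwines the projections $P_1$. Put
$$R_2=U'\tilde DU|_{\hK}\in\Sres(\hK).$$
Since $U'\tilde D$ agrees with $R_1$ on $\hK$, we have $R_2j'=R_1j'=j'$ and $R_2jW=R_1jV$. The images $U_1,U_2\in\Sg_S$ of $R_1,R_2\in\hS$ satisfy (c).

Finally, under (a) the representations $w(A_V\,\cdot\,)$ and $w(A_W\,\cdot\,)$ on the separable space $\FF$ are quasi--equivalent by (D). Their commutants are given by \eqref{rel}. If $\gamma$ vanishes on $\KK_V$, the commutant $(V,V)$ is abelian. Otherwise $\RE\KK_V$ contains a canonical pair, so $(V,V)$ contains a unital type I$_\infty$ subfactor, and the representation is equivalent to its countably infinite multiple. Quasi--equivalent representations on separable spaces have equivalent infinite multiples, and they are themselves equivalent if both commutants are abelian \cite[\S5]{Di}. If just one commutant is abelian, they are not equivalent. This proves the last assertion.
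\end{proof}

Fix $\alpha$ in \eqref{T}. Every $T\in(W,V)$ equals $\sum_\beta T_{\alpha\beta}\,(T_{\alpha\beta}^*T)$, and the factors in parentheses lie in $(W,W)$. Thus \eqref{rel} and \eqref{T} describe all intertwiners.

\begin{Rem}
Displacements, and hence states with a nonzero one--point function, are covered as well. Let $\ell$ be a real linear functional on $\RE X$. A nonzero $T\in\MM$ with $Tw_S(Wx)=e^{i\ell(x)}w_S(Vx)T$ exists if and only if $(W,V)\ne0$ and $i\ell=\gamma(k,V\,\cdot\,)$ for some $k\in\RE\KK$.

Indeed, $w(\xi)$ tends strongly to $\1$ as $\|\xi\|\to0$, and weakly to $0$ as $\|\xi\|\to\infty$. So if $T$ exists, the seminorms $\|A_V\cdot\|$ and $\|A_W\cdot\|$ are equivalent, and $\ell$ is bounded with respect to them. Hence $i\ell(x)=\gamma(\xi,A_V(x,g))$ for some $\xi\in\RE\hK$. As this is independent of $g$, we have $\xi=jk$. For such $\ell$, the relation for $T$ says exactly that $w_S(k)T\in(W,V)$.
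\end{Rem}

\section{Normal Form of the Generators}\label{sec:nf}
We recall the implementers of $R\in\Sres(\hK)$ constructed in \cite[Lemma~5.2, Def.~5.3, Thm.~5.4]{B}, following Ruijsenaars \cite{R}. There is a bounded operator $H=\overline{H^*}$ on $\hK$, with $H_{12}$ HS and $\|H_{12}\|<1$, which satisfies
\begin{equation}\label{H}
H(P_1-P_2R)=R-\1 ,
\end{equation}
and there are $n(R)$ vectors $\xi_k\in\ker R^\dagger$ with $\gamma(\xi_k,\xi_l)=\delta_{kl}$, with the following property. Let $\psi_k$ be the isometric part of the closure of $\pi(\xi_k)$. Then the operators
\begin{equation}\label{Psi}
\Psi_\alpha=\det(\1-H_{12}H_{12}^*)^{1/4}\,\psi_{\alpha_1}\cdots\psi_{\alpha_l}\,{:}\exp\bigl(\tfrac12b(H)\bigr){:}\,,
\end{equation}
where $l\ge0$ and $\alpha_1\le\dots\le\alpha_l$, extend to isometries implementing $R$. Here $b(H)=\sum\pi(\eta_k)\pi(\zeta_k^*)$ if $H=\sum\eta_k\langle\zeta_k,\cdot\,\rangle$ has finite rank. For general $H$ the Wick ordered exponential is defined in \cite[Sect.~5]{B}.

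For $R\in\hS$, these operators are built from the fields $\pi(jf)$ of $\MM$ alone.

\begin{Th}\label{th:nf}
Let $V=\1+N\Gamma$ with $N\in\NN$, and let $R=\1+\widehat N$. Then the isometries \eqref{Psi} lie in $\MM$ and implement $\varrho_V$. One has $\xi_k=jf_k$ with $f_k\in\KK_V$, and $H=jhj^*$ for an operator $h=\overline{h^*}\in\BB(\KK)$ with
$$h(S-\bS V)=V-\1,\qquad H_{12}=S^{1/2}h\bS^{1/2}.$$
If $V$ is invertible, then $\1-\bS N$ is invertible, and $\varrho_V$ is implemented by the unitary
$$\det(\1+B^*B)^{-1/4}\,{:}\exp\bigl(\tfrac12b(jhj^*)\bigr){:}\,,\qquad h=N(\1-\bS N)^{-1},\quad B=S^{1/2}N\bS^{1/2}.$$
\end{Th}
\begin{proof}
The first statement was shown in the proof of Theorem~\ref{th:imp}. By the proof of Lemma~\ref{lem:N}, $\xi_k=jf_k$ with $(\1+N^*\Gamma)f_k=0$. Then $V^*\Gamma f_k=\Gamma(\1+N^*\Gamma)f_k=0$, so $f_k\in\KK_V$.

Applying \eqref{H} to $j'\KK$ gives $HCj'=0$, that is, $H=Hjj^*$ by \eqref{jj}. Since $H=\overline{H^*}$, also $H=jj^*H$. So $H=jhj^*$ with $h=j^*Hj$. Multiplying \eqref{H} by $j^*$ on the left and by $j$ on the right gives the equation for $h$.

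If $V$ is invertible, so are $R$ and $R_{22}$, and hence the triangular operator
$$P_1-P_2R=(\1-P_2jNj^*)C .$$
Then $\1-j^*P_2jN=\1-\bS N$ is invertible too, and \eqref{H} gives
$$H=jNj^*(\1-P_2jNj^*)^{-1}=jN(\1-\bS N)^{-1}j^*.$$
Finally $H_{12}=-R_{12}R_{22}^{-1}$ and $R_{22}^*R_{22}=\1+R_{12}^*R_{12}=\1+B^*B$. Therefore $\1-H_{12}^*H_{12}=(R_{22}R_{22}^*)^{-1}$, which yields the determinant.
\end{proof}

The multi--indices in \eqref{Psi} label the occupation number basis of a symmetric Fock space with $n(V)$ modes. So the Hilbert space of isometries has the Fock structure found in \cite{B} in every quasi--free representation.

\begin{thebibliography}{99}
\bibitem{A63} H.~Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, \emph{J. Math. Phys.} \textbf{4} (1963), 1343--1362.
\bibitem{A71} H.~Araki, On quasifree states of the canonical commutation relations (II), \emph{Publ. RIMS} \textbf{7} (1971/72), 121--152.
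\bibitem{AS} H.~Araki and M.~Shiraishi, On quasifree states of the canonical commutation relations (I), \emph{Publ. RIMS} \textbf{7} (1971/72), 105--120.
\bibitem{AY} H.~Araki and S.~Yamagami, On quasi-equivalence of quasifree states of the canonical commutation relations, \emph{Publ. RIMS} \textbf{18} (1982), 283--338.
\bibitem{B} C.~Binnenhei, ${\mathcal O}_\infty$ realized on Bose Fock space, arXiv:physics/9701011.
\bibitem{CCS} J.~Caminiti, F.~Capeccia and J.~Sorce, Excitability in quantum field theory, arXiv:2604.19861.
\bibitem{CM} R.~Conti and G.~Morsella, Quasi-free isomorphisms of second quantization algebras and modular theory, arXiv:2305.07606.
\bibitem{C} J.~Cuntz, Simple C*-algebras generated by isometries, \emph{Commun. Math. Phys.} \textbf{57} (1977), 173--185.
\bibitem{DVV} B.~Demoen, P.~Vanheuverzwijn and A.~Verbeure, Completely positive maps on the CCR-algebra, \emph{Lett. Math. Phys.} \textbf{2} (1977/78), 161--166.
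\bibitem{Di} J.~Dixmier, \emph{C*-Algebras}, North-Holland, 1977.
\bibitem{DR} S.~Doplicher and J.~E.~Roberts, Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics, \emph{Commun. Math. Phys.} \textbf{131} (1990), 51--107.
\bibitem{L} R.~Longo, Modular structure of the Weyl algebra, arXiv:2111.11266 (corrected version), Sect.~4.1.
\bibitem{MY} T.~Matsui and S.~Yamagami, Kakutani dichotomy on free states, \emph{Lett. Math. Phys.} \textbf{102} (2012); arXiv:1203.3581.
\bibitem{R} S.~N.~M.~Ruijsenaars, On Bogoliubov transformations. II. The general case, \emph{Ann. Phys.} \textbf{116} (1978), 105--134.
\bibitem{S} D.~Shale, Linear symmetries of free Boson fields, \emph{Trans. Amer. Math. Soc.} \textbf{103} (1962), 149--167.
\bibitem{vD} A.~van Daele, Quasi-equivalence of quasi-free states on the Weyl algebra, \emph{Commun. Math. Phys.} \textbf{21} (1971), 171--191.
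\bibitem{Y} S.~Yamagami, Geometry of quasi-free states of CCR algebras, \emph{Int. J. Math.} \textbf{21} (2010), 875--913.
\end{thebibliography}

\end{document}
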